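# A short proof of the Bevilacqua–Bowen fixed price criterion, without the cost hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevilacqua and Bowen proved that if a countable group has a limit-amenable, partially doubly recurrent action preserving an infinite measure, then its maximal cost is at most the normalized cost of that action. We give a short direct proof of a stronger statement: every such group has fixed price one. The same argument removes the exactness assumption from their metric criterion for fixed price one.

## 1. Introduction

Let a countable group $\Gamma$ act freely on a standard probability space, preserving the measure. The *cost* of a Borel graph whose edges lie inside orbits is half its average degree. The cost of the action is the infimum of the costs of graphs whose components are the orbits, up to null sets [Le, Ga]. The *max-cost* of $\Gamma$ is the supremum of the costs of these actions, and $\Gamma$ has *fixed price one* if they all have cost 1.

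The main theorem of Bevilacqua and Bowen, from which their other fixed price results follow, is the following. Its terms are recalled in §2 and §6.

> **Theorem** [BB, Theorems 1.3 and 8.1]. If $\Gamma$ has an infinite measure preserving action that is limit-amenable, partially doubly recurrent and of normalized cost $\kappa$, then $\Gamma$ has max-cost at most $\kappa$. In particular, if $\kappa=1$ then $\Gamma$ has fixed price one.

Here $\kappa\ge1$ is understood (see §6). We prove that the normalized cost is irrelevant.

> **Theorem 1.** If a countable group $\Gamma$ has an infinite measure preserving action that is limit-amenable and partially doubly recurrent, then $\Gamma$ has fixed price one.

The group need not be finitely generated, and the action need not be free, ergodic or non-atomic.

### Previous work

The criterion of [BB] develops ideas of Frączyk, Mellick and Wilkens [FMW] and of Mellick [Me]. The only proof of it that I know is the original one, which occupies Sections 3–8 of [BB] and its appendices.

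Its principal application in [BB] is to direct products satisfying a growth condition. Khezeli [Kh] independently proved fixed price one for all products of two infinite countable groups. The shortest proof of that result that I know is Slutsky's [Sl]. He shows that a group with finite symmetric generating set $S\ni e$ has fixed price one if $|FSF^{-1}|/|F|^2$ can be made arbitrarily small over finite sets $F$. He does not treat the general theorem of [BB]. His hypothesis controls all pairs of points of $F$, whereas partial double recurrence only supplies chains of recurrent pairs.

### What is new

The new results are Theorem 1, its proof, and Corollary 7, which removes exactness from [BB, Corollary 9.4]. The proof uses no result of [BB], [Kh] or [Sl]. It dispenses with the following ingredients of the original proof:

- weak containment, for both finite and infinite measures;
- continuity and freeness of Poisson suspensions;
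- the Abért–Weiss theorem and monotonicity of cost;
- ergodic decomposition and normalized cost.

The idea is as follows. For a finite set $U\subset\Gamma$, at most $|U|^2/m$ elements have $m$ or more representations $u^{-1}v$ with $u,v\in U$. Choose random centres with density of order $1/|U|$. Attaching each point to one centre costs at most 1, and joining all pairs of centres that differ by such a popular element costs $O(1/m)$.

Partial double recurrence says that, in a limiting model, these edges connect the centres we need, for every $m$. The probability of this event is a continuous function of the measures of finitely many sets. Limit-amenability lets us approximate those measures using finite subsets of $\Gamma$. The graph is then built from finite stars rather than infinite cells, which is why the normalized cost never appears.

### Credits

Covering by translates of a finite set around sparse random centres is used in [Kh] and [Sl]. Lemma 3 extends Slutsky's construction from single edges to paths. Randomizing the colours of a Borel colouring is the idea behind [AW]. Lemma 4 is a short substitute for [BB, Theorem 4.1], and the use of far-apart translates comes from there. Connecting Poisson points by recurrence comes from [FMW, Me, BB]. Popular differences are a standard device in additive combinatorics.

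## 2. Definitions and standard facts

Measure spaces are standard and $\sigma$-finite. We discard invariant null sets when convenient. The two hypotheses are those of [BB, §4 and §7].

**Limit-amenability.** A measure preserving action is *amenable* if almost every stabilizer is amenable and its orbit relation is hyperfinite, that is, an increasing union of Borel equivalence relations with finite classes. This agrees with Zimmer's notion, and the product of an amenable action with a probability measure preserving (pmp) action is amenable [Zi, CFW, AEG].

An action on $(X,\mu)$ is *limit-amenable* if, up to isomorphism, it has the following form. The space $X$ is locally compact and second countable, and the action is continuous. The Radon measure $\mu$ is a vague limit of invariant Radon measures $\mu_n$, and each $(X,\mu_n)$ is a measure preserving factor of an amenable action.

**Partial double recurrence.** Let $\mathrm{Con}\subset X^2$ be the infinitely conservative part of the diagonal action [Ka]. Thus almost every point of any measurable subset of $\mathrm{Con}$ returns to that subset under infinitely many group elements. The action is *partially doubly recurrent* if almost every two points of $X$ are joined by a finite chain whose consecutive pairs lie in $\mathrm{Con}$.

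Since $\mathrm{Con}$ is defined only up to null sets, this condition must hold for every version of it. (If chains could rely on null sets, adjoining a fixed point of measure zero would give the property to every infinitely conservative action.)

Fix Borel sets $X_1\subset X_2\subset\cdots$ of finite measure with union $X$. Call $x$ and $y$ *neighbours*, written $x\sim y$, if for some $k$ there are infinitely many $g\in\Gamma$ with $gx,gy\in X_k$. Almost every pair in $\mathrm{Con}$ is a pair of neighbours, by recurrence of the sets $\mathrm{Con}\cap X_k^2$. We use only this consequence of partial double recurrence:

> **(P)** If $A\subset X$ and $A^c$ both have positive measure, then $\{(x,y)\in A\times A^c: x\sim y\}$ has positive measure.

Indeed, if (P) failed, some version of $\mathrm{Con}$ would contain no pair crossing between $A$ and $A^c$, and no chain could cross. Note that (P) forces $\Gamma$ to be infinite.

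**Cost.** We use the following textbook facts [Le, Ga, KM]. A countable pmp equivalence relation $R$ on $(\Omega,\lambda)$ with infinite classes has cost at least 1, with equality if it is hyperfinite. It has complete sections (Borel sets meeting every class) of arbitrarily small measure. For any complete section $A$,
$$\operatorname{cost}(R)=\operatorname{cost}(R|_A)+1-\lambda(A),\tag{1}$$
where the measure on $A$ is not normalized.

From now on $\Gamma$ is infinite, and we fix an arbitrary free pmp action of $\Gamma$ on $(\Omega,\lambda)$. For a finite set $S\ni e$, let $\operatorname{cost}_S$ be the infimum of the costs of graphs inside orbits that connect $\omega$ to $s\omega$ by a path, for all $s\in S$ and almost all $\omega$.

**Lemma 2.** *If $\operatorname{cost}_S\le1$ for every finite $S\ni e$, then the action has cost 1.*

This is immediate for finitely generated groups, and standard in general (compare pseudocost in [TD]).

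*Proof.* If $\Gamma$ is locally finite, the orbit relation is hyperfinite. Otherwise, exhaust $\Gamma$ by finite sets $e\in S_1\subset S_2\subset\cdots$ with $\Lambda=\langle S_1\rangle$ infinite.

Let $R_n$ be the relation generated by a graph of cost less than $1+2^{-n}\varepsilon$ as in the definition of $\operatorname{cost}_{S_n}$. Let $A_n$ meet every $\Lambda$-orbit and have measure less than $2^{-n}\varepsilon$. Since $R_n$ contains the $\Lambda$-orbit relation, (1) gives $\operatorname{cost}(R_n|_{A_n})<2^{1-n}\varepsilon$. The relation generated by $R_1$ and all the $R_n|_{A_n}$ contains every $R_n$. It is therefore the orbit relation, and its cost is at most $1+3\varepsilon$. ∎

## 3. Three lemmas

### A percolation bound

A *$p$-random subset* of a set contains each element independently with probability $p$.

**Lemma 3.** *Let $S,V,K,D\subset\Gamma$ be finite, with $e\in S$ and $S^{-1}V\subset K$. Suppose that a $p$-random subset $Z$ of $K$ has the following property with probability at least $1-q$:*

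> $(*)$ *$Z$ meets $s^{-1}V$ for every $s\in S$, and any two points of $Z\cap S^{-1}V$ are joined by a path in $Z$ whose consecutive points $g,h$ satisfy $g^{-1}h\in D$.*

*Then $\operatorname{cost}_S\le 1+p^2|D|+q|S|$.*

*Proof.* A Borel graph of bounded degree has a proper Borel colouring with finitely many colours [KST, Proposition 4.6]. So, by freeness, we can colour $\Omega$ so that $\omega$ and $g^{-1}\omega$ have different colours whenever $e\ne g\in K^{-1}K\cup D$.

Let $A\subset\Omega$ be the union of a $p$-random set of colour classes. For each $\omega$, the set
$$Z_\omega=\{g\in K: g^{-1}\omega\in A\}$$
is a $p$-random subset of $K$. Order $V$, and draw the following edges from each $\omega$, ignoring loops:

1. to $v^{-1}\omega$, for the first $v\in V$ with $v^{-1}\omega\in A$, if there is one;
2. to $d^{-1}\omega$, for each $d\in D\setminus\{e\}$ such that $\omega$ and $d^{-1}\omega$ both lie in $A$;
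3. to $s\omega$, for every $s\in S$, if $Z_\omega$ fails $(*)$.

The expected number of edges drawn from $\omega$ is at most $1+p^2|D|+q|S|$. By Fubini's theorem and invariance of $\lambda$, some choice of $A$ gives a graph of at most this cost.

If $Z_\omega$ fails $(*)$, rule 3 connects $\omega$ to each $s\omega$. Suppose it satisfies $(*)$. Then rule 1 joins each $s\omega$, including $\omega$ itself, to a point $g^{-1}\omega$ with $g\in Z_\omega\cap s^{-1}V$. For distinct $g,h\in Z_\omega$ with $d=g^{-1}h\in D$, rule 2 joins $g^{-1}\omega$ to $d^{-1}g^{-1}\omega=h^{-1}\omega$. So the paths in $(*)$ connect $\omega$ to each $s\omega$. ∎

### Finite models

Fix finite sets $S,W\subset\Gamma$ containing $e$. Given subsets $V,U$ of a $\Gamma$-space, the *type* of a point $x$ with respect to $(V,U)$ is
$$\bigl(\{s\in S: sx\in V\},\ \{w\in W: wx\in U\}\bigr).$$
Let $T=(2^S\times2^W)\setminus\{(\emptyset,\emptyset)\}$. The points with type in $T$ are exactly those of $S^{-1}V\cup W^{-1}U$.

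If $V$ and $U$ have finite measure for an invariant measure $\mu$, let $N_\mu(V,U)\in[0,\infty)^T$ be the vector whose $t$-th coordinate is the measure of the set of points of type $t$. We omit the subscript for the left action of $\Gamma$ on itself with counting measure.

**Lemma 4.** *Let $(X,\mu)$ be limit-amenable, and let $V,U\subset X$ have finite measure. Then $N_\mu(V,U)$ lies in*
$$\mathcal C=\text{the closure of }\{cN(V',U') : c>0,\ V',U'\subset\Gamma\text{ finite}\}.$$

*Proof.* Translating a pair $(V',U')$ on the right does not change $N(V',U')$. As $\Gamma$ is infinite, any two pairs can be translated so that their sets $S^{-1}V'\cup W^{-1}U'$ are disjoint. Taking their union then adds their vectors. Hence $\mathcal C$ is a closed convex cone.

Suppose first that the action is free and its orbit relation is an increasing union of finite Borel relations $E_j$. Let $B_j$ be a Borel transversal for $E_j$. For $b\in B_j$ with $E_j$-class $[b]$, define finite sets
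$$V_b=\{g: gb\in V\cap[b]\},\qquad U_b=\{g: gb\in U\cap[b]\}.$$
The type of $g$ with respect to $(V_b,U_b)$ is the type of $gb$ with respect to $(V\cap[b],U\cap[b])$. Summing over $g$ and substituting $x=gb$, we get, for $t\in T$,
$$\int_{B_j}N(V_b,U_b)_t\,d\mu(b)=\int_X n_{j,t}(x)\,d\mu(x).\tag{2}$$
Here $n_{j,t}(x)$ is the number of $E_j$-classes $Q$ such that $x$ has type $t$ with respect to $(V\cap Q,U\cap Q)$.

Each such class meets $(Sx\cap V)\cup(Wx\cap U)$. So $n_{j,t}\le|S|+|W|$, and $n_{j,t}$ vanishes outside the finite measure set $S^{-1}V\cup W^{-1}U$. For fixed $x$ and large $j$, the set $(S\cup W)x$ lies in a single class, and then $n_{j,t}(x)$ is the indicator that $x$ has type $t$ with respect to $(V,U)$. By dominated convergence, the vectors in (2) converge to $N_\mu(V,U)$. They are countable nonnegative combinations of vectors $N(V',U')$, so they and their limit lie in $\mathcal C$.

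In general, let $\mu_n\to\mu$ be as in the definition of limit-amenability. Multiplying the amenable extension of $(X,\mu_n)$ by a free Bernoulli shift gives a free hyperfinite extension. Pulling sets back to it shows that $N_{\mu_n}(V,U)\in\mathcal C$ whenever $V$ and $U$ are relatively compact.

If $V$ and $U$ also have $\mu$-null boundaries, then the set of points of each type $t\in T$ is relatively compact with $\mu$-null boundary. Vague convergence gives $N_{\mu_n}(V,U)\to N_\mu(V,U)$, so the limit is in $\mathcal C$. Finally, every set of finite measure can be approximated in measure by such sets, and $N_\mu$ is continuous under this approximation. ∎

### Connectivity of a random sample

A Poisson process of intensity $\mu$ places a Poisson number of points, of mean $\mu(A)$, in each set $A$ of finite measure, independently over disjoint sets.

**Lemma 5.** *Assume that $\mu$ is infinite and (P) holds. Let $Z_1,Z_2,\dots$ be independent Poisson processes of intensity $\mu$. Almost surely, any two points $x,y\in\bigcup_i Z_i$, equal or not, are joined by a chain $x\sim z_1\sim\cdots\sim z_k\sim y$ in $\bigcup_iZ_i$, with $k\ge0$.*

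*Proof.* Let $X^+$ be the set of points whose neighbours form a set of positive measure. It is conull: a subset of its complement of finite positive measure would violate (P).

Write $x\approx y$ if $x\sim y$, or if for some $k\ge1$ the set
$$Q_k(x,y)=\{(z_1,\dots,z_k): x\sim z_1\sim\cdots\sim z_k\sim y\}$$
has positive $\mu^k$-measure. Fix $x\in X^+$. The set $A=\{y:x\approx y\}$ has positive measure. By Fubini's theorem, it contains every point that has a positive measure set of neighbours in $A$. So $A$ is conull by (P), and the same observation then gives $A\supset X^+$. Thus $x\approx y$ for all $x,y\in X^+$.

Condition on $Z_1,\dots,Z_n$. Their countably many points almost surely lie in $X^+$. Let $x,y$ be among them. If $x\not\sim y$, choose $k$ with $\mu^k(Q_k(x,y))>0$. This measure is the expected number of tuples of $Z_{n+1}\times\cdots\times Z_{n+k}$ in $Q_k(x,y)$, counted with multiplicity. So such a tuple exists with positive probability. Successive blocks of $k$ processes are independent trials, and almost surely one succeeds. Since $n$ is arbitrary, the lemma follows. ∎

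## 4. Proof of Theorem 1

Fix a finite set $S\ni e$ and $\varepsilon\in(0,1)$. By Lemma 2, it suffices to prove
$$\operatorname{cost}_S\le1+\varepsilon+\varepsilon|S|.$$

Let $(Y,\nu)$ be $X\times\mathbb N$ with $\mu$ times counting measure, where $\Gamma$ acts on the first coordinate. This action is limit-amenable: multiply the approximating measures and their amenable extensions by $\mathbb N$. Put $Y_k=X_k\times\{1,\dots,k\}$. The processes of Lemma 5 form a single Poisson process $Z=\bigcup_i Z_i\times\{i\}$ of intensity $\nu$.

**Step 1: choose $V$, $U$, $m$ and $W$, in that order.** Take $V=Y_j$ so large that $|S|e^{-\nu(V)}<\varepsilon$. With probability greater than $1-\varepsilon$, the process $Z$ meets $s^{-1}V$ for every $s\in S$.

The set $Z\cap S^{-1}V$ is almost surely finite, so finitely many of the chains from Lemma 5 join all its pairs. Hence we can take $U=Y_k$ so large that, with probability still greater than $1-\varepsilon$, the following also holds. Any two points of $Z\cap S^{-1}V$ are joined by a chain in $Z$, of at least one step, whose consecutive points $x,y$ satisfy $gx,gy\in U$ for infinitely many $g$.

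Fix an integer $m>\nu(U)^2/\varepsilon$. For a finite set $W\ni e$, make the following definitions.

- Points $x,y$ are *linked* if $wx,wy\in U$ for at least $m$ elements $w\in W$.
- A set $Z$ is *good* if it meets $s^{-1}V$ for every $s\in S$, and any two points of $Z\cap S^{-1}V$, equal or not, are joined by a chain of one or more links in $Z$.

As $W$ increases to $\Gamma$, each of the chains above becomes a chain of links. So we can fix $W$ with
$$\mathbb P(Z\text{ is good})>1-\varepsilon.$$

**Step 2: pass to finite subsets of $\Gamma$.** The definitions of *linked* and *good* make sense for any pair of subsets of any $\Gamma$-space. Membership in $s^{-1}V$ and the relation of being linked depend only on types. Therefore, whether a set is good depends only on which types in $T$ occur in it.

The types $t\in T$ occur in $Z$ independently, with probabilities $1-\exp(-N_\nu(V,U)_t)$. Since $T$ is finite,
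$$\mathbb P(Z\text{ is good})=f\bigl(N_\nu(V,U)\bigr)$$
for a continuous function $f$ on $[0,\infty)^T$ that depends only on $S$, $W$ and $m$.

Now let $V',U'\subset\Gamma$ be finite and let $c>0$. Put $p=1-e^{-c}\le c$, and let $Z'$ be a $p$-random subset of $K=S^{-1}V'\cup W^{-1}U'$. The types $t\in T$ occur in $Z'$ independently, with probabilities $1-\exp(-cN(V',U')_t)$. So, with the same $f$,
$$\mathbb P(Z'\text{ is good})=f\bigl(cN(V',U')\bigr).$$
Summing the coordinates indexed by types whose second entry contains $e$ gives $\nu(U)$ for the vector $N_\nu(V,U)$, and $c|U'|$ for the vector $cN(V',U')$. By Lemma 4, we can therefore choose $c,V',U'$ with
$$\mathbb P(Z'\text{ is good})>1-\varepsilon,\qquad (c|U'|)^2<\varepsilon m.$$

**Step 3: count popular differences.** Let $D$ be the set of elements of $\Gamma$ that have at least $m$ representations $u^{-1}v$ with $u,v\in U'$. Then $|D|\le|U'|^2/m$, so $p^2|D|<\varepsilon$.

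If $g,h\in\Gamma$ are linked, the identities $g^{-1}h=(wg)^{-1}(wh)$ give $m$ such representations, so $g^{-1}h\in D$. Thus a good set $Z'$ satisfies $(*)$, with $V'$ in place of $V$. Lemma 3 gives $\operatorname{cost}_S\le1+\varepsilon+\varepsilon|S|$. ∎

## 5. The metric criterion and direct products

The applications in [BB] need no infinite measure action at all. They follow from Lemmas 2 and 3 using paths of length one.

**Corollary 6.** *For finite $S,V,D\subset\Gamma$, let $b$ be the number of pairs $(g,h)\in(S^{-1}V)^2$ with $g^{-1}h\notin D$. Suppose that for every finite $S\ni e$ the ratio $(|D|+b)/|V|^2$ can be made arbitrarily small. Then $\Gamma$ has fixed price one.*

*Proof.* Fix $\theta>0$. Since $|D|+b\ge1$, a small ratio forces $|V|>\theta$. Apply Lemma 3 with $K=S^{-1}V$ and $p=\theta/|V|$. A union bound allows $q=|S|e^{-\theta}+p^2b$, so
$$\operatorname{cost}_S\le1+|S|^2e^{-\theta}+\theta^2\,\frac{|D|+|S|b}{|V|^2}.$$
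Let the ratio tend to 0, then let $\theta\to\infty$, and apply Lemma 2. ∎

A *quasi-metric* satisfies the axioms of a metric, with the triangle inequality weakened by an additive constant.

**Corollary 7.** *Let $B_n$ be the ball of radius $n$ about $e$ for a proper left-invariant quasi-metric on $\Gamma$. Suppose that there are integers $L,C\ge0$ such that $|B_{n+1}|\le L|B_n|$ for all $n\ge0$ and, for every $m$,*
$$\liminf_{n\to\infty}\frac{\#\{(x,y)\in B_n^2: |xB_{n+C}\cap yB_{n+C}|<m\}}{|B_n|^2}=0.\tag{3}$$
*Then $\Gamma$ has fixed price one.*

*Proof.* Given $S$, choose an integer $a\ge0$ with $S^{-1}B_{n-a}\subset B_n$ for all $n\ge a$. Let $V=B_{n-a}$. Let $D$ consist of the elements with at least $m$ representations $uv^{-1}$, where $u,v\in B_{n+C}$. Then $|D|/|V|^2\le L^{2(a+C)}/m$.

Each point $xu=yv$ of $xB_{n+C}\cap yB_{n+C}$ gives a representation $x^{-1}y=uv^{-1}$. So (3) and $|B_n|\le L^a|V|$ give $\liminf_n b/|V|^2=0$. Choose $m$ and then $n$, and apply Corollary 6. ∎

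The overlapping neighborhoods property of [BB] implies (3), since it requires the overlaps to be large already inside a bounded ball. Their $\epsilon$-approximate subadditivity gives $B_{n+1}\subset B_nB_{2k+1}$ for $k=\lceil\epsilon\rceil$ and $n\ge2k$, and hence the growth bound. So their metric hypotheses imply fixed price one for every group, exact or not.

For completeness we also deduce the product theorem. The $N\log N$ count below is Slutsky's [Sl, §2.2], rewritten with enumerations. The only saving here is that the Abért–Weiss theorem is not needed.

**Corollary 8** (Khezeli [Kh]). *If $G$ and $H$ are countably infinite, then $G\times H$ has fixed price one.*

This contains [BB, Theorem 1.2], whose growth condition forces both factors to be infinite.

*Proof.* Enlarge $S$ to $S_G\times S_H$, where both factors are finite, symmetric and contain $e$. In Corollary 6 take $D=V^{-1}S^2V$, so that $b=0$.

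If $G$ is locally finite, take $V=G_0\times\{e\}$ for a large finite subgroup $G_0\supset S_G$. Then $|D|/|V|^2\le|S|^2/|G_0|$. The same works if $H$ is locally finite.

Otherwise we may assume that $\langle S_G\rangle$ and $\langle S_H\rangle$ are infinite. List their elements as $g_1,g_2,\dots$ and $h_1,h_2,\dots$ in order of nondecreasing word length. If $g_i$ has length $n$, then $i\le|S_G^n|\le|S_G|\,i$. Ball sizes are submultiplicative, so every element of $g_i^{-1}S_G^2g_{i'}$ has index at most $|S_G|^4ii'$. The same holds in $H$.

For $V=V_N=\{(g_i,h_j): ij\le N\}$ we therefore have $D\subset V_{|S|^4N^2}$. Since $|V_N|=\sum_{i\le N}\lfloor N/i\rfloor=N\log N+O(N)$, it follows that $|D|/|V|^2=O(1/\log N)$. ∎

## 6. Two points about the original statement

**The value of $\kappa$.** In [BB] the normalized cost is
$$\kappa=\operatorname{cost}(R|_A)+1-\mu(A),$$
where $R$ is the orbit relation on $X$ and $A$ is a complete section of finite positive measure. If the classes of $R|_A$ are infinite, as in the ergodic non-atomic setting to which [BB] reduce, then $\operatorname{cost}(R|_A)\ge\mu(A)$, so $\kappa\ge1$.

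In degenerate cases the formula can give $\kappa<1$. For example, it gives 0 for $\mathbb Z^2$ acting on $\mathbb Z^2/(\mathbb Z\times0)$ with counting measure. No infinite group has max-cost below 1, so the original bound must then be read as $\max(\kappa,1)$. Theorem 1 gives the optimal bound 1 in all cases.

**Non-ergodic actions.** Partial double recurrence is defined in [BB] for ergodic actions, and we have used the same definition without ergodicity. One could instead require it of almost every component of an ergodic decomposition $\mu=\int\mu_z\,d\zeta(z)$, with $\zeta$ a probability measure. Theorem 1 holds under that reading too.

To see this, let $\nu_z$ be $\mu_z$ times counting measure. Apply Lemma 4 to the parts of $Y_j$ and $Y_k$ lying over a measurable set $O$ of components. It gives
$$\int_O N_{\nu_z}(Y_j,Y_k)\,d\zeta(z)\in\mathcal C.$$
The integrand cannot lie in a closed ball disjoint from $\mathcal C$ on a set of positive measure, because its average over that set would lie in both. Hence $N_{\nu_z}(Y_j,Y_k)\in\mathcal C$ for almost every $z$, simultaneously for the countably many choices of $S,W,j,k$. This is all that §4 needs from limit-amenability, so §4 applies to almost every component.
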